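\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\def\cN{\mathcal{N}}
\def\cE{\mathcal{E}}
\def\cD{\mathcal{D}}

\begin{document}

\title{Stability windows of infinite total measure in convex billiards close to skewed stadia}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the generalised squashes, a family of convex billiard tables bounded by four circular arcs. B\'alint, Hal\'asz, Hern\'andez-Tahuil\'an and Sanders conjectured that, for a fixed shape parameter $b<1$, these tables are ergodic once the ratio $c$ of their radii is large enough. We prove that this fails for every $0<b<1$, and that it fails on a large set: for all $b$ outside a set of packing dimension zero, the non-ergodic values of $c$ have infinite Lebesgue measure. We also show that a dense set of skewed stadia can be approached along analytic curves in the family on which almost every table has infinitely many stable periodic orbits. The same holds for almost every Benettin--Strelcyn oval. The proofs combine an explicit analysis of sliding orbits with estimates for lattice points.
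\end{abstract}

\section{Introduction}

Whether a convex billiard can be ergodic depends delicately on the regularity of its boundary. Sufficiently smooth tables of positive curvature have caustics, which rule out ergodicity \cite{L,Do}. A jump in the curvature removes the caustics near the boundary \cite{Hub}, and the straight and skewed stadia, which have such jumps, are ergodic \cite{B,CM}. It is natural to ask whether ergodicity survives when the flat sides of a stadium are slightly bent.

For the straight stadium it does not, since the resulting ovals \cite{BS} have an island around an orbit bouncing between the two bent sides. In a skewed stadium this orbit is absent. B\'alint, Hal\'asz, Hern\'andez-Tahuil\'an and Sanders \cite{BHHS} introduced the corresponding \emph{generalised squashes}, with a parameter $b$ for the skewness and a parameter $c$ which tends to infinity as the sides become flat. On the basis of simulations and heuristic arguments, they conjectured that every $b<1$ admits a threshold $\hat c(b)$ above which all the tables are ergodic.

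Later work points in both directions. Asymmetric lemon tables, which also arise by bending a flat wall but have corners, are hyperbolic \cite{BZZ} and ergodic \cite{FH} in suitable ranges of parameters. On the other hand, smoothing a stadium can create islands \cite{BG}, and Grigo \cite{G} has designed almost flat walls which produce stable orbits in tables close to lemons. Clarke and Ram\'{\i}rez-Ros \cite{CR}, who record the conjecture, found symbolic dynamics and many periodic sliding orbits in all $C^1$ tables made of circular arcs; their theorems do not concern stability. For the standard map, Duarte \cite{Du} proved that islands occur for a residual set of large parameters, and numerical evidence for islands close to the ergodic cardioid is given in \cite{DB}.

A residual or open dense set of parameters may have very small measure. An analogue of Duarte's theorem would therefore leave room for the conjecture to hold outside a set of $c$ whose measure tends to zero as the threshold is raised. In this paper we show that the conjecture is false for every $0<b<1$, and that it cannot be rescued in this way.

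Firstly, we estimate the measure of the non-ergodic values of $c$ in $[C,2C]$, for large $C$. It is at least $C^{-\eps}$ for every $0<b<1$, it is bounded below for almost every $b$, and it is at least of order $C^{1/6}$ for a dense set of $b$. The total measure of the non-ergodic values is infinite for all $b$ outside a set of packing dimension zero (Theorem~\ref{t:main}).

Secondly, we find analytic curves in the parameter plane, ending at a dense set of skewed stadia, along which \emph{almost every} table has infinitely many stable periodic orbits (Theorem~\ref{t:curves}).

The orbits behind Theorem~\ref{t:main} graze each almost-flat side once. Grazing collisions with an almost flat wall are also the mechanism in \cite{G}, where the wall is built around the orbit; here the table is prescribed. Each orbit is elliptic in a window of $c$ of length about $1/c$, and the windows are indexed by the points of a planar lattice. To show that they do not pile up, we average over $b$, as in Sarnak's work on pair correlation \cite{Sa}, and we use Huang's theorem on rational points near surfaces \cite{H}. The idea of obtaining infinitely many islands for almost every parameter from symmetric orbits and metric Diophantine approximation is due to De Simoi \cite{DS}, in a model of Fermi acceleration.

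Section~\ref{s:model} describes the tables and their symmetric sliding orbits. In section~\ref{s:param} we construct the windows and state the two theorems, which are proved in section~\ref{s:proofs}. Section~\ref{s:concl} lists what remains open, and the appendices contain the elementary geometry.

\section{The model}\label{s:model}

We write $|\cdot|$ for Lebesgue measure, and use $\ll$, $\gg$ and $\asymp$ for inequalities up to positive constant factors. In an expansion in a small parameter $X$, the symbol $O(X)$ denotes $X$ times a real-analytic function of all the variables involved. Such expansions may therefore be differentiated.

\subsection{Convex billiard tables}\label{s:convex}

A collision with the boundary of a convex table is described by the arc length $\xi$ and the angle $\phi\in[0,\pi]$ between the outgoing velocity and the positive tangent. The billiard map $T$ preserves the measure $\sin\phi\,d\xi\,d\phi$; see \cite{CM}.

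Our boundaries consist of circular arcs, and we call the points where two arcs meet \emph{nodes}. A periodic orbit is \emph{regular} if it avoids the nodes, in which case $T$ is analytic near it. Let $s$ be the trace of the tangent map over one period. The orbit is \emph{elliptic} if $|s|<2$. It is \emph{Diophantine} if, in addition, $s=2\cos2\pi\rho$ for a Diophantine number $\rho$. Almost every $s\in(-2,2)$ is of this form. The following result requires no twist condition.

\begin{theorem}[R\"ussmann \cite{Ru}; Herman, Fayad--Krikorian \cite{FK}]\label{t:kam}
An elliptic fixed point of a real-analytic area-preserving map of the plane with Diophantine rotation number is Lyapunov stable.
\end{theorem}

A regular Diophantine orbit is thus stable. The forward images of a small neighbourhood of it fill a set which is invariant up to measure zero and has small positive measure. Hence \emph{a table with such an orbit is not ergodic}.

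\subsection{The two-parameter family of generalised squashes}

Following \cite{BHHS}, take an isosceles trapezoid whose top has length $b\in(0,1]$ and whose other three sides have length $1$. Replace each side by a circular arc, so as to obtain a left--right symmetric $C^1$ convex curve. We use the index $1$ for the top arc, $2$ for the bottom arc, and $0$ for the two lateral, or \emph{almost-flat}, arcs. The radii are denoted by $r_j$ and the central angles by $2\lambda_j$. The second parameter is $c=r_0/r_2$.

Put $\eta=\lambda_0$, and let $\gamma\in(\pi/3,\pi/2]$ be the base angle of the trapezoid. By Appendix~\ref{a:geom},
\begin{equation}\label{e:geom}
\begin{gathered}
\cos\gamma=\frac{1-b}{2},\qquad \lambda_1=\gamma-\eta,\qquad \lambda_2=\pi-\gamma-\eta,\\
r_0=\frac1{2\sin\eta},\qquad r_1=\frac{b}{2\sin\lambda_1},\qquad r_2=\frac1{2\sin\lambda_2},\qquad
c=\cos\gamma+\sin\gamma\cot\eta .
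\end{gathered}
\end{equation}
For $b<1$ the limit $\eta\to0$, or $c\to\infty$, is a skewed stadium. The tables with $b=1$ are the ovals of \cite{BS}. We leave aside the value $b=0$, at which the top arc collapses to a corner.

\subsection{Symmetric sliding orbits}

A periodic orbit has \emph{type} $(p,m,q)$ if it goes once around the table, with $p$ collisions on the top arc, $m$ on the left arc, $q$ on the bottom arc and $m$ on the right arc. In the next lemma, $\psi_j$ is the collision angle on the arcs of index $j$. The numbers $\delta_1,\delta_2$ are the angles between the tangents at the two left nodes and the chords which bypass those nodes.

\begin{lemma}\label{l:orbit}
Let $p,m,q\ge1$ be integers. Suppose that $\psi_0,\psi_1,\psi_2\in(0,\pi/2)$ and $\delta_1,\delta_2$ satisfy $|\delta_i|<\min(\psi_0,\psi_i)$ and
\begin{gather}
p\psi_1=\lambda_1+\delta_1,\qquad 2m\psi_0=2\eta+\delta_2-\delta_1,\qquad q\psi_2=\lambda_2-\delta_2,\label{e:close}\\
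r_0(1-\cos\psi_0)-(r_0-r_i)(1-\cos\delta_i)=r_i(1-\cos\psi_i),\qquad i=1,2.\label{e:node}
\end{gather}
Then the table has a regular periodic orbit of type $(p,m,q)$ with collision angles $\psi_j$. Its trace is $s=4\Delta-2$, where
\begin{equation}\label{e:Delta}
\Delta=(1+\sigma_0k_1+\sigma_2w)(1+\sigma_0k_2+\sigma_1w),\qquad w=k_1+k_2+\sigma_0k_1k_2,
\end{equation}
and
\[
k_1=(r_0-r_1)\sin\delta_1,\quad k_2=-(r_0-r_2)\sin\delta_2,\quad
\sigma_0=\frac{2m}{r_0\sin\psi_0},\quad \sigma_1=\frac{p}{r_1\sin\psi_1},\quad \sigma_2=\frac{q}{r_2\sin\psi_2}.
\]
In particular, the orbit is elliptic if and only if $0<\Delta<1$.
\end{lemma}

The proof is given in Appendix~\ref{a:tangent}.

\section{Parameter-dependence of stability}\label{s:param}

\subsection{Parameter space}

Let $\cN_b$ be the set of $c\in(1,\infty)$ for which the table $(b,c)$ has a regular Diophantine periodic orbit. Regular elliptic orbits continue analytically in $c$, so $\cN_b$ is a Borel set. By section~\ref{s:convex}, no table with $c\in\cN_b$ is ergodic.

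The windows will be located by an explicit function $f$. The values of $r_1\lambda_1^2$ and $r_2\lambda_2^2$ at $\eta=0$, and their ratio, are
\[
a_1=\frac{b\gamma^2}{2\sin\gamma},\qquad a_2=\frac{(\pi-\gamma)^2}{2\sin\gamma},\qquad
\kappa(b)=\frac{a_2}{a_1}=\frac{(\pi-\gamma)^2}{b\gamma^2}.
\]
Since $\gamma$ increases with $b$, we have $\kappa'<0$, and $\kappa$ maps $(0,1)$ onto $(1,\infty)$. For $\omega>0$, which will be the ratio $p/q$, put $\beta=\kappa(b)\omega^2$. Let $\cD$ be the set of $(\omega,b)$ with $0<b<1$ and $\beta>1$, and consider the equation
\begin{equation}\label{e:vstar}
\frac{(1+2v)(1-v)^2}{(1-2v)(1+v)^2}=\beta .
\end{equation}
On $(0,\frac12)$ the left side increases from $1$ to $\infty$, with logarithmic derivative $12v^2/[(1-4v^2)(1-v^2)]$. So on $\cD$ there is a unique solution $v_*\in(0,\frac12)$. It is analytic, with $\partial_\omega v_*>0$ and $\partial_bv_*<0$. We define
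\[
f(\omega,b)=\frac{\sin\gamma}{\pi-\gamma}\,(1-v_*)\sqrt{1+2v_*}.
\]

\begin{lemma}\label{l:f}
On $\cD$ we have $\partial_\omega f<0$, $\partial_\omega^2f>0$ and $\partial_b\partial_\omega\log f\ne0$.
\end{lemma}

\begin{proof}
The logarithmic derivative of $(1-v)\sqrt{1+2v}$ is $-3v/[(1-v)(1+2v)]$. Hence
\[
\omega\,\partial_\omega\log f=-\chi(v_*),\qquad \chi(v)=\frac{(1-2v)(1+v)}{2v}=\frac1{2v}-\frac12-v .
\]
On $(0,\frac12)$ we have $\chi>0$ and $\chi'<0$. This gives the first and third claims. The second follows from $\omega^2\partial_\omega^2f/f=\chi^2+\chi-\omega\chi'\partial_\omega v_*$.
\end{proof}

\subsection{Stability windows of periodic orbits}\label{s:windows}

\begin{proposition}\label{p:window}
Let $\Omega\times B\subset\cD$ be a compact rectangle. There is a real-analytic function $\Phi$ on $\Omega\times B\times[0,\zeta_0]$, for some $\zeta_0>0$, with $\Phi(\omega,b,0)=f(\omega,b)^2$ and the following property. For every $b\in B$ and every $n=(p,q)\in\mathbb{N}^2$ with $p/q\in\Omega$ and $q$ large, there is an interval $W_n(b)$ such that
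\[
W_n(b)\ni c_n(b):=q^2\,\Phi(p/q,b,q^{-2}),\qquad |W_n(b)|\asymp q^{-2},\qquad |W_n(b)\setminus\cN_b|=0 .
\]
The implied constants and the lower bound on $q$ depend only on $\Omega\times B$.
\end{proposition}

\begin{proof}
We look for orbits of type $(p,1,q)$, treating $\eta$ as an unknown.

\emph{Rescaling.} Put $\omega=p/q$ and $X=a_1/p^2$, so that $a_2/q^2=\beta X$. Introduce $E,\tau,v$ by
\[
\eta=XE,\qquad \psi_0=\eta\tau,\qquad \delta_1=\eta(1+v-\tau),\qquad \delta_2=\eta(v+\tau-1).
\]
The middle equation in \eqref{e:close} then holds identically. The other two define $\psi_1$ and $\psi_2$, with
\[
\psi_1^2=(\lambda_1+\delta_1)^2X/a_1,\qquad \psi_2^2=(\lambda_2-\delta_2)^2\beta X/a_2 .
\]
Both sides of \eqref{e:node} are thus analytic in $(v,\tau,E,\beta,b,X)$ near $X=0$. The left side is $\frac14XE(h_i+O(X))$, where
\[
h_1=\tau^2-(1+v-\tau)^2=(1+v)(2\tau-1-v),\qquad h_2=\tau^2-(v+\tau-1)^2=(1-v)(2\tau-1+v).
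\]
The right side is $\frac12X(1+O(X))$ for $i=1$, and $\frac12X(\beta+O(X))$ for $i=2$. After multiplication by $4/X$, equations \eqref{e:node} become
\begin{equation}\label{e:resc}
Eh_1=2+XF_1,\qquad Eh_2=2\beta+XF_2,
\end{equation}
with $F_1,F_2$ analytic. In the same variables, $k_1=\frac12(1+v-\tau)+O(X)$, $k_2=\frac12(1-v-\tau)+O(X)$ and $\sigma_0=4/\tau+O(X)$. Therefore
\begin{equation}\label{e:stab}
\begin{gathered}
w=\frac{1-\tau-v^2}{\tau}+O(X),\qquad X\sigma_1=\gamma+O(X),\qquad X\sigma_2=\frac{\pi-\gamma}{\beta}+O(X),\\
1+\sigma_0k_1=\frac{2+2v-\tau}{\tau}+O(X),\qquad 1+\sigma_0k_2=\frac{2-2v-\tau}{\tau}+O(X).
\end{gathered}
\end{equation}

\emph{The curve of orbits.} Let $X=0$ and $0<v<1$. Using $h_2/(1-v)-h_1/(1+v)=2v$, we solve \eqref{e:resc}:
\[
E=g(v):=\frac{\beta-1}{v}+\frac{\beta}{1-v}+\frac1{1+v},\qquad \tau=\frac{1+v}2+\frac1{(1+v)g(v)} .
\]
The Jacobian of $(Eh_1,Eh_2)$ with respect to $(E,\tau)$ is $-4Ev(1-v^2)\neq0$. So for small $X$, and $v$ in a compact subinterval of $(0,1)$, the solution continues analytically, with $E=g(v)+O(X)$. Since $h_i>0$ and $\tau>0$, we have $|\delta_i|<\psi_0$. Also $|\delta_i|\ll X$, while $\psi_i\asymp\sqrt X$ for $i=1,2$. Lemma~\ref{l:orbit} therefore gives, for each such $v$, an orbit in the table with $\eta=XE$.

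We have $g''>0$, and the equation $g'(v)=0$ is equivalent to \eqref{e:vstar}. At $v=v_*$ and $X=0$ one finds
\begin{equation}\label{e:crit}
g=\frac{2}{(1+v_*)^2(1-2v_*)},\qquad \tau=1-v_*^2,\qquad \frac{d\tau}{dv}=v_*,\qquad w=0,\qquad \frac{dw}{dv}=-\frac{3v_*}{1-v_*^2}.
\end{equation}

\emph{Ellipticity.} By \eqref{e:crit}, $w$ has a simple zero $v_0=v_*+O(X)$ along the curve, and near this zero we may use $y=-w/X$ as a parameter. The range $0\le y\le\frac1{10}$ corresponds to an interval $V$ of values of $v$, with end point $v_0$ and $|V|\asymp X$. On this range, \eqref{e:Delta} and \eqref{e:stab} give
\begin{equation}\label{e:Dy}
\Delta=\Big(\frac{1+v_*}{1-v_*}-\frac{\pi-\gamma}{\beta}\,y\Big)\Big(\frac{1-v_*}{1+v_*}-\gamma y\Big)+O(X).
\end{equation}
The two brackets are positive and decreasing, so $\Delta>0$ and $\partial_y\Delta<0$ for small $X$. At $y=0$ we have exactly $\Delta=(1+\sigma_0k_1)(1+\sigma_0k_2)=1+\sigma_0w=1$. The orbit is thus elliptic for $0<y\le\frac1{10}$, and Diophantine for almost every such $y$.

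\emph{The window.} Let $W_n(b)$ be the image of $V$ under the map $v\mapsto c=\cos\gamma+\sin\gamma\cot(XE)$. A smooth map sends null sets to null sets, so almost every point of $W_n(b)$ lies in $\cN_b$.

A function whose second derivative is at least $a>0$ on an interval of length $l$ has a range of length at least $al^2/8$. On $V$ we have $\partial_v^2E\gg1$ and $|\partial_vE|\ll X$, so $|E(V)|\asymp X^2$. As $|dc/dE|\asymp1/X$, it follows that $|W_n(b)|\asymp X\asymp q^{-2}$.

Finally, let $c_n(b)$ be the image of $v_0$. Then $Xc_n$ is analytic in $(\omega,b,X)$, and equals $\sin\gamma/g(v_*)$ at $X=0$. Substituting $X=a_2/(\beta q^2)$ defines $\Phi$. By \eqref{e:vstar} and \eqref{e:crit}, $\Phi(\omega,b,0)=\beta\sin\gamma/(a_2g(v_*))=f^2$.
\end{proof}

\begin{remark}\rm
Seen at an angle of order $1/c$, an almost-flat arc is a mirror with focal length of order one. To leading order, $w=0$ says that this mirror focuses rays from one end of the side onto the other end. At every turn the collision angle of our orbits drops from order $c^{-1/2}$ to order $c^{-1}$, and then climbs back. The heuristic argument of \cite{BHHS}, according to which sliding trajectories quickly leave the neighbourhood of the boundary, applies to typical passages through the nodes and does not cover these.
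\end{remark}

\subsection{Main theorems: the measure of the non-ergodic parameters}

Of order $C$ of the windows meet $[C,2C]$, each with length of order $1/C$. If they overlap little, every such interval receives a definite measure of non-ergodic parameters. Write
\[
\nu_b(C)=|\cN_b\cap[C,2C]| .
\]

\begin{theorem}\label{t:main}
The generalised squashes with $0<b<1$ have the following properties.
\begin{enumerate}[\rm(i)]
\item For every $b$ and every $\eps>0$, we have $\nu_b(C)\ge C^{-\eps}$ for all large $C$. In particular, there are non-ergodic tables with arbitrarily large $c$.
\item For all $b$ outside a set of packing dimension zero, $\limsup_{C\to\infty}\nu_b(C)>0$, and hence $|\cN_b|=\infty$.
\item For almost every $b$, $\liminf_{C\to\infty}\nu_b(C)>0$, and hence $|\cN_b\cap[1,C]|\gg\log C$ for large $C$.
\item For a dense set of $b$, $\nu_b(C)\gg C^{1/6}$ for all large $C$.
\end{enumerate}
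The thresholds and implied constants may depend on $b$, and in {\rm(i)} on $\eps$.
\end{theorem}

A set of packing dimension zero has Hausdorff dimension zero and is meagre, so the exceptions in (ii) are negligible in both measure and category.

Call $b\in(0,1)$ \emph{resonant} if $\sqrt{\kappa(b)}$ is rational. The resonant values are dense. If $b$ is allowed to vary slightly with $c$, the non-ergodic parameters can have full measure.

\begin{theorem}\label{t:curves}
Let $b_\infty$ be resonant. There are $c_1<\infty$ and a real-analytic function $b(c)$ on $(c_1,\infty)$, tending to $b_\infty$ as $c\to\infty$, with the following property. For almost every $c>c_1$, the table $(b(c),c)$ has infinitely many stable elliptic periodic orbits, which accumulate on the boundary $\phi=0$ of the phase space. The same conclusion holds for the oval $(1,c)$, for almost every $c>1$.
\end{theorem}

\section{Proofs of Theorems~\ref{t:main} and~\ref{t:curves}}\label{s:proofs}

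\subsection{Overlaps between windows}

Every $b\in(0,1)$ is interior to an interval $B$ for which there is a compact rectangle $\Omega\times B\subset\cD$, with non-empty interior, on which $\Phi_0\le f^2\le1.1\,\Phi_0$ for some constant $\Phi_0$. Countably many such intervals cover $(0,1)$, so it suffices to prove (i)--(iii) for $b$ in one of them.

For a large integer $N$, let
\[
S_N=\{(p,q)\in\mathbb{N}^2:\ p/q\in\Omega,\ N\le q\le1.1N\},\qquad \#S_N\asymp N^2 .
\]
The windows indexed by $S_N$ lie in $[0.9\,\Phi_0N^2,\,1.5\,\Phi_0N^2]$. Hence for every large $C$ there is an $N\asymp\sqrt C$ for which they all lie in $[C,2C]$. Conversely, every large $N$ occurs in this way.

Choose $K_0$ such that $W_n(b)$ and $W_{n'}(b)$ can meet only if $b$ belongs to
\[
B_{n,n'}=\{b\in B:\ |c_n(b)-c_{n'}(b)|\le K_0N^{-2}\}.
\]
Let $R_N(b)$ be the number of pairs $n\ne n'$ in $S_N$ with $b\in B_{n,n'}$. The sum of the indicator functions of the windows has integral $\asymp1$, and its square has integral $\ll N^{-2}(N^2+R_N(b))$. By the Cauchy--Schwarz inequality,
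\begin{equation}\label{e:CS}
\nu_b(C)\gg\frac1{1+N^{-2}R_N(b)} .
\end{equation}

We need two estimates for $R_N$. The first says that two windows separate quickly when $b$ changes.

\begin{lemma}\label{l:trans}
For large $N$ and $n\ne n'$ in $S_N$, the diameter of $B_{n,n'}$ is $\ll N^{-3}/\|n-n'\|$.
\end{lemma}

\begin{proof}
Write $n=(p,q)$, $n'=(p',q')$, $\omega=p/q$, $\omega'=p'/q'$ and $\Theta=\log\Phi$. Put
\[
D(b)=\log\frac{c_n(b)}{c_{n'}(b)}=2\log\frac q{q'}+\Theta(\omega,b,q^{-2})-\Theta(\omega',b,q'^{-2}).
\]
Then $|D|\ll N^{-4}$ on $B_{n,n'}$. Let $d_1=|\omega-\omega'|$ and $d_2=|\log(q/q')|$. We have
\[
d_1+d_2\asymp\|n-n'\|/N\ge1/N,\qquad |q^{-2}-q'^{-2}|\ll N^{-2}d_2 .
\]
If $B_{n,n'}$ is not empty, the formula for $D$ gives $d_2\ll d_1+N^{-4}$, and so $d_1\asymp\|n-n'\|/N$.

By Lemma~\ref{l:f}, $|\partial_\omega\partial_b\Theta|\gg1$ when the last argument of $\Theta$ is small. In $D'(b)$, the change in the first argument thus contributes a term of size $\gg d_1$, and the change in the last argument a term of size $\ll N^{-2}d_2$. Therefore $|D'|\gg\|n-n'\|/N$ on all of $B$, and the lemma follows.
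\end{proof}

The second estimate holds for each individual $b$. It rests on the following result, which we state for surfaces given as graphs.

\begin{theorem}[Huang \cite{H}]\label{t:huang}
Let $\Psi$ be a $C^\infty$ function with non-vanishing Hessian determinant on an open subset of $\mathbb{R}^2$. Let $\mathcal K$ be a compact part of this subset, and let $\eps>0$. For $0<\rho<\frac12$, the number of integer triples $(n_1,n_2,d)$ with
\[
1\le d\le N,\qquad \Big(\frac{n_1}d,\frac{n_2}d\Big)\in\mathcal K,\qquad \operatorname{dist}\Big(d\,\Psi\Big(\frac{n_1}d,\frac{n_2}d\Big),\mathbb{Z}\Big)\le\rho
\]
is $\ll\rho N^3+N^{2+\eps}$, with a constant depending on $\Psi$, $\mathcal K$ and $\eps$.
\end{theorem}

Since $|\partial_bc_n|\ll N^2$, there is a constant $K_1$ such that
\begin{equation}\label{e:K1}
b\in B_{n,n'},\quad b_1\in B,\quad |b-b_1|\le N^{-2}\qquad\Longrightarrow\qquad |c_n(b_1)-c_{n'}(b_1)|\le K_1 .
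\end{equation}
Let $\bar R_N(b)$ be the number of pairs in $S_N$ with $|c_n(b)-c_{n'}(b)|\le K_1$. Clearly $R_N\le\bar R_N$.

\begin{lemma}\label{l:pairs}
For every $b\in B$ and $\eps>0$, we have $\bar R_N(b)\le N^{2+\eps}$ for all large $N$.
\end{lemma}

\begin{proof}
Regard $f$ as a function of $\omega$ alone, on an open interval containing $\Omega$, and let $\check f$ be its inverse. By Lemma~\ref{l:f}, none of $f''$, $\check f'$, $\check f''$ vanishes. Define
\[
\Lambda(x_1,x_2)=x_2f(x_1/x_2),\qquad \Psi=\check f\circ\Lambda ,
\]
wherever $x_2>0$ and these expressions make sense. With $\omega=x_1/x_2$ and $u=(1,-\omega)^{\top}$, we have $\nabla\Lambda=(f',f-\omega f')^{\top}$ and
\[
\nabla^2\Psi=\frac{\check f'f''}{x_2}\,uu^{\top}+\check f''\,\nabla\Lambda\,\nabla\Lambda^{\top}.
\]
Since $\det(u,\nabla\Lambda)=f$, the Hessian determinant is $\check f'\check f''f''f^2/x_2\ne0$.

Now $c_n=q^2f(p/q)^2$ up to a bounded error. A pair counted by $\bar R_N$ therefore satisfies $|qf(p/q)-q'f(p'/q')|\ll1/N$. For large $N$, the point $(p/q',q/q')$ then lies in a fixed compact part of the domain of $\Psi$, and
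\[
|q'\,\Psi(p/q',q/q')-p'|\ll1/N .
\]
In particular, $(p,q,q')$ determines $p'$. Theorem~\ref{t:huang}, with $\rho\asymp1/N$ and $\eps/2$ in place of $\eps$, completes the proof.
\end{proof}

\paragraph{Proof of Theorem~\ref{t:main}(i).} By \eqref{e:CS} and Lemma~\ref{l:pairs}, $\nu_b(C)\gg N^{-\eps}\asymp C^{-\eps/2}$ for large $C$. \qed

\paragraph{Proof of Theorem~\ref{t:main}(ii).} Let $\cE$ be the set of $b\in B$ for which $\nu_b(C)\to0$, and fix $\eps>0$. By \eqref{e:CS} and Lemma~\ref{l:pairs}, $\cE$ is covered by the countably many sets
\[
\cE_l=\{b\in B:\ R_N(b)\ge N^2\ \text{and}\ \bar R_N(b)\le N^{2+\eps}\ \text{for all}\ N\ge l\}.
\]
We show that each $\cE_l$ has upper box dimension at most $\eps$.

Let $N\ge l$ be large, and let $J$ be an interval of length $N^{-2}$ containing a point $b_1\in\cE_l$. By \eqref{e:K1}, at most $\bar R_N(b_1)\le N^{2+\eps}$ of the sets $B_{n,n'}$ meet $J$. Each of them has diameter at most $K_2N^{-3}$, for some constant $K_2$, by Lemma~\ref{l:trans}. On the other hand, every point of $\cE_l\cap J$ belongs to at least $N^2$ of them. A subset of $\cE_l\cap J$ whose points are more than $K_2N^{-3}$ apart therefore has at most $N^\eps$ elements.

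Write $\mathcal M(\rho)$ for the least number of intervals of length $\rho$ needed to cover $\cE_l$. We have shown that
\[
\mathcal M(N^{-3})\ll N^\eps\,\mathcal M(N^{-2}).
\]
Take logarithms, divide by $\log N$ and pass to the upper limit. The upper box dimension $d$ of $\cE_l$ satisfies $3d\le\eps+2d$, so $d\le\eps$.

Packing dimension is countably stable and does not exceed upper box dimension \cite{Fa}. As $\eps$ was arbitrary, $\cE$ has packing dimension zero. Finally, if $|\cN_b|<\infty$ then $\nu_b(C)\to0$, so $|\cN_b|=\infty$ for all $b\in B\setminus\cE$. \qed

\paragraph{Proof of Theorem~\ref{t:main}(iii).} Lemma~\ref{l:trans} gives
\[
\int_BR_N(b)\,db\ll\sum_{n\in S_N}\ \sum_{n'\in S_N\setminus\{n\}}\frac{N^{-3}}{\|n-n'\|}\ll N^2\cdot N^{-3}\cdot N=1 .
\]
The set where $R_N\ge N^2$ thus has measure $\ll N^{-2}$. By the Borel--Cantelli lemma, almost every $b$ satisfies $R_N(b)<N^2$ for all large $N$, and \eqref{e:CS} applies. \qed

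\subsection{Resonant values of $b$}

Proposition~\ref{p:window} excludes $\beta=1$. At this value the windows are much longer.

\paragraph{Proof of Theorem~\ref{t:main}(iv).} Let $b$ be resonant, with $\kappa(b)^{-1/2}=p_0/q_0$. Take $(p,q)=j(p_0,q_0)$ with $j$ large, so that $\beta=1$. Formulas \eqref{e:resc} and \eqref{e:stab} remain valid, and we use them near $(v,\tau,E,X)=(0,1,2,0)$.

Let $2G$ be the value of $F_2-F_1$ at this point. When $v=0$ and $\tau=1$ we have $\delta_1=\delta_2=0$, and the left side of \eqref{e:node} does not depend on $i$. Hence, in that case,
\[
\tfrac14X^2(F_2-F_1)=r_2\big(1-\cos(\lambda_2/q)\big)-r_1\big(1-\cos(\lambda_1/p)\big).
\]
For $\eta=2X$, formulas \eqref{e:geom} give
\begin{align*}
r_1\big(1-\cos(\lambda_1/p)\big)&=\frac X2\Big[1+2X\Big(\cot\gamma-\frac2\gamma\Big)-\frac{X\sin\gamma}{6b}+O(X^2)\Big],\\
r_2\big(1-\cos(\lambda_2/q)\big)&=\frac X2\Big[1-2X\Big(\cot\gamma+\frac2{\pi-\gamma}\Big)-\frac{X\sin\gamma}{6}+O(X^2)\Big].
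\end{align*}
Therefore
\[
G=4\Big(\frac1\gamma-\frac1{\pi-\gamma}-\cot\gamma\Big)+\frac{(1-b)\sin\gamma}{6b}.
\]
This function is analytic on $(0,1)$ and tends to infinity as $b\to0$, so its zeros are isolated. The resonant values with $G\ne0$ are thus dense. Fix one of them.

The difference and the half-sum of the equations \eqref{e:resc} are
\[
4vE(1-\tau)=X(F_2-F_1),\qquad E(2\tau-1-v^2)=2+\tfrac12X(F_1+F_2).
\]
Substitute $X=t^3$, $v=tu$, $\tau=1+t^2\hat\tau$ and $E=2+t^2\hat E$. Dividing by $t^3$ and $t^2$ respectively, we obtain
\[
-4u\hat\tau=G+O(t),\qquad \hat E+4\hat\tau-2u^2=O(t).
\]
For $u$ near $u_*=(G/4)^{1/3}\ne0$, the implicit function theorem yields a curve of solutions on which
\[
\hat E=2u^2+\frac Gu+O(t),\qquad \frac w{t^2}=\frac G{4u}-u^2+O(t).
\]
The inequalities required in Lemma~\ref{l:orbit} hold, because $\delta_i/\psi_0\to0$ and $\psi_0/\psi_i\to0$ as $t\to0$.

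At $t=0$ and $u=u_*$, the function $w/t^2$ has a simple zero, and $\partial_u^2\hat E=12$. The range $0\le y\le\frac1{10}$ of $y=-w/X$ therefore corresponds to an interval of $u$ of length $\asymp t$. On it, \eqref{e:Dy} holds with $v_*=0$, $\beta=1$ and error $O(t)$. As before, the orbit is Diophantine for almost every $y$ in this range. The values of $E$ now fill an interval of length $\gg t^2\cdot t^2$. The window in $c$ thus has length $\gg t^4/X=t\asymp j^{-2/3}$.

This window lies within a distance $\ll t^2/X\asymp j^{2/3}$ of the point
\[
\frac{\sin\gamma}{2X}=\frac{q_0^2\sin\gamma}{2a_2}\,j^2 .
\]
Consecutive points of this sequence are $\asymp j$ apart, so the windows with large $j$ are disjoint. Of order $C^{1/2}$ of them lie in $[C,2C]$, each with length $\gg C^{-1/3}$. Their total length is $\gg C^{1/6}$. \qed

\subsection{Resonant curves}

For Theorem~\ref{t:curves} we keep the table fixed and let all of $p,m,q$ tend to infinity. We use a standard fact from metric number theory, whose short proof we include.

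\begin{lemma}\label{l:dioph}
For almost every $\alpha\in\mathbb{R}$ and every non-empty open interval $Y$, there are integers $j,m$, with $j$ arbitrarily large, such that $j(j\alpha-m)\in Y$.
\end{lemma}

\begin{proof}
It suffices to treat one bounded $Y$ with rational end points. Let $A_l$ be the set of $\alpha$ for which there is no such pair with $j\ge l$. If $\alpha$ is irrational, Dirichlet's theorem gives fractions with $|\alpha-m/j|<j^{-2}$ and $j$ arbitrarily large. The interval $m/j+j^{-2}Y$ misses $A_l$, has length $|Y|j^{-2}$, and lies within a distance $\ll j^{-2}$ of $\alpha$. So $\alpha$ is not a density point of $A_l$. By Lebesgue's density theorem, $|A_l|=0$.
\end{proof}

\paragraph{Proof of Theorem~\ref{t:curves}.}
\emph{The curves.} Put $\ell_i=\lambda_i\sqrt{r_i}$ for $i=0,1,2$, and write $\kappa(b_\infty)^{-1/2}=p_0/q_0$. The ratio $\ell_1/\ell_2$ is analytic in $(b,\eta)$, and equals $\kappa(b)^{-1/2}$ at $\eta=0$. Since $\kappa'\ne0$, the equation
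\[
\ell_1/\ell_2=p_0/q_0
\]
defines an analytic curve $b(\eta)$ through $(b_\infty,0)$. For small $\eta>0$ we have $r_0>r_1,r_2$ on it, and $c$ is an analytic function of $\eta$ with negative derivative, tending to infinity as $\eta\to0$. The same properties hold for the ovals, with $b\equiv1$, $p_0=q_0=1$ and $0<\eta<\pi/4$. It suffices to prove the claim for almost every $\eta$.

The function $\alpha(\eta)=p_0\ell_0/\ell_1$ is positive and analytic along the curve, and tends to $0$ with $\eta$. Its critical points are therefore isolated. We may thus work in a small neighbourhood $J$ of a point $\eta_*$ with $\alpha'(\eta_*)\ne0$.

\emph{Rescaling.} Take $(p,q)=j(p_0,q_0)$, and define $t,z,x_1,x_2$ by
\[
t=\frac{\ell_1^2}{2p^2}=\frac{\ell_2^2}{2q^2},\qquad \frac{\ell_0^2}{2m^2}=t(1+tz),\qquad \delta_i=tx_i .
\]
With the angles $\psi_0,\psi_1,\psi_2$ given by \eqref{e:close}, we get
\begin{align*}
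r_0(1-\cos\psi_0)&=t+t^2\Big(z+\frac{x_2-x_1}{\eta}-\frac1{6r_0}\Big)+O(t^3),\\
r_1(1-\cos\psi_1)&=t+t^2\Big(\frac{2x_1}{\lambda_1}-\frac1{6r_1}\Big)+O(t^3),\\
r_2(1-\cos\psi_2)&=t+t^2\Big(-\frac{2x_2}{\lambda_2}-\frac1{6r_2}\Big)+O(t^3).
\end{align*}
Equations \eqref{e:node} are then equivalent to
\begin{equation}\label{e:conic}
V_1(x_1)-V_2(x_2)=O(t),\qquad z=Z(x_1,x_2)+O(t),
\end{equation}
where
\begin{gather*}
V_1(x)=\frac{r_0-r_1}2x^2+\frac{2x}{\lambda_1}-\frac1{6r_1},\qquad
V_2(x)=\frac{r_0-r_2}2x^2-\frac{2x}{\lambda_2}-\frac1{6r_2},\\
Z=V_1(x_1)-\frac{x_2-x_1}\eta+\frac1{6r_0}.
\end{gather*}
Moreover $t\sigma_0=\eta+O(t)$ and $t\sigma_i=\lambda_i/2+O(t)$ for $i=1,2$. Put $\hat k_1=(r_0-r_1)x_1$, $\hat k_2=-(r_0-r_2)x_2$ and $\hat w=\hat k_1+\hat k_2+\eta\hat k_1\hat k_2$. Then $\Delta=\Delta_0+O(t)$, with
\[
\Delta_0=\big(1+\eta\hat k_1+\tfrac12\lambda_2\hat w\big)\big(1+\eta\hat k_2+\tfrac12\lambda_1\hat w\big).
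\]

\emph{An elliptic solution.} Let $\eta=\eta_*$ and $t=0$. The conic $V_1(x_1)=V_2(x_2)$ is a hyperbola or a pair of crossing lines. It contains a path, consisting of one branch or of two half-lines, at both ends of which $|x_1|\asymp|x_2|\to\infty$, with opposite signs of $x_1x_2$ at the two ends.

At either end, each factor of $\Delta_0$ is asymptotic to a positive multiple of $\hat k_1\hat k_2$. The first factor therefore vanishes somewhere on the path, while $\Delta_0\to+\infty$ at both ends. So $0<\Delta_0<1$ on some open arc of the path. Both $\Delta_0$ and $Z$ are unbounded on each analytic piece of the path, so their critical points along it are isolated. We can thus choose a smooth point of the conic at which $0<\Delta_0<1$, and at which $\Delta_0$ and $Z$ have non-zero derivatives along the conic.

At this point the system \eqref{e:conic} is non-degenerate in $(x_1,x_2)$. Apply the implicit function theorem, shrinking $J$ if necessary. There is a bounded open interval $Y_0$ such that, for $z\in Y_0$, $\eta\in J$ and small $t$, the system has a solution, analytic in $(z,\eta,t)$, with
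\[
0<\Delta<1,\qquad |\partial_z\Delta|\gg1,\qquad |\partial_\eta\Delta|+|\partial_t\Delta|\ll1 .
\]
Here $|\delta_i|\ll t$, and all three collision angles are $\asymp\sqrt t$. By Lemma~\ref{l:orbit}, each pair $(j,m)$ with $j$ large and $z\in Y_0$ gives a regular elliptic orbit, with collision angles $\asymp1/j$.

\emph{Choice of the integers.} By the definitions of $t$ and $z$,
\[
z=\frac1t\Big(\frac{\alpha^2j^2}{m^2}-1\Big)=\frac{2p_0^2}{\ell_1^2}\cdot\frac{j(j\alpha+m)}{m^2}\cdot j(j\alpha-m).
\]
If $j\to\infty$ with $j(j\alpha-m)$ bounded, the middle factor tends to $2/\alpha$. Since $\alpha$ is a diffeomorphism on $J$, Lemma~\ref{l:dioph} shows that for almost every $\eta\in J$ we have $z\in Y_0$ for pairs $(j,m)$ with arbitrarily large $j$.

Now fix a pair $(j,m)$ with $j$ large. On the set of $\eta\in J$ where $z\in Y_0$, we have $|dt/d\eta|\ll t$ and
\[
\frac{dz}{d\eta}=\frac{2\alpha\alpha'j^2}{tm^2}-\frac zt\,\frac{dt}{d\eta},\qquad\text{so that}\qquad \Big|\frac{dz}{d\eta}\Big|\asymp j^2 .
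\]
Hence $d\Delta/d\eta\ne0$, and the orbit is Diophantine for almost every $\eta$ in this set. There are countably many pairs, so for almost every $\eta\in J$ all these orbits are Diophantine. They are stable by Theorem~\ref{t:kam}. \qed

\section{Conclusions}\label{s:concl}

Bending the sides of a skewed stadium into circular arcs does not produce a half-line of ergodic parameters, for any $0<b<1$. Stable sliding orbits return at arbitrarily large $c$. Apart from a zero-dimensional set of $b$, they do so on a set of infinite measure, and along resonant curves they are present almost everywhere. The windows of Proposition~\ref{p:window} cover a fraction of order at most $1/C$ of the interval $[C,2C]$, so a numerical scan of the parameter plane can easily miss them.

Several questions are not settled here. We do not know whether the exceptional set in Theorem~\ref{t:main}(ii) is empty; for its elements we have only the bound in part (i). The table with a corner, $b=0$, has not been treated. Finally, our results are compatible with ergodicity for a set of $c$ of density one at fixed $b<1$, which seems the natural corrected form of the conjecture.

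\appendix

\section{Angles and radii of generalised squashes}\label{a:geom}

The lateral sides of the trapezoid have length $1$ and horizontal projection $(1-b)/2$, which gives $\cos\gamma$. An arc of radius $r$ and central angle $2\lambda$ has a chord of length $2r\sin\lambda$, and meets that chord at the angle $\lambda$. Two arcs share their tangent at a vertex precisely when these angles add up to the exterior angle of the trapezoid. The exterior angle is $\gamma$ at the top vertices and $\pi-\gamma$ at the bottom ones. Thus $\lambda_1+\eta=\gamma$ and $\lambda_2+\eta=\pi-\gamma$. The formulas for the radii follow, and so does $c=\sin(\gamma+\eta)/\sin\eta$. As $\eta$ decreases from $(\pi-\gamma)/2$ to $0$, the parameter $c$ increases from $1$ to $\infty$.

\section{Closing conditions and the tangent map}\label{a:tangent}

We prove Lemma~\ref{l:orbit}, using the standard description of the billiard map as a map on oriented lines \cite{T}. Consider a line with direction $\theta$, and let $\mathbf n(\theta)=(\sin\theta,-\cos\theta)$. For a circle with centre $O$ and radius $r$, put
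\[
I=r-\langle P-O,\mathbf n(\theta)\rangle ,
\]
where $P$ is any point of the line. If the line meets the circle at the angle $\psi$, then $I=r(1-\cos\psi)$. Reflection takes place at the point with tangent direction $\theta+\psi$, and acts by
\begin{equation}\label{e:refl}
(\theta,I)\mapsto(\theta+2\psi,I).
\end{equation}
Suppose that two circles, with radii $r$ and $r'$, touch at a node with tangent direction $\bar\theta$. Then $O'-O=(r-r')\mathbf n(\bar\theta)$, so the two coordinates of the same line are related by
\begin{equation}\label{e:switch}
I'=I+(r'-r)\big(1-\cos(\theta-\bar\theta)\big).
\end{equation}

\emph{The orbit.} Go round the table anticlockwise, starting at the top right node. Take the line whose direction exceeds the tangent direction there by $-\delta_1$, and for which $I=r_1(1-\cos\psi_1)$ with respect to the top circle. Reflect it $p$ times in the top circle, $m$ times in the left one, $q$ times in the bottom one and $m$ times in the right one.

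By \eqref{e:close}, after these four stages the direction exceeds the tangent direction at the next node by $\delta_1$, $\delta_2$, $-\delta_2$ and $-\delta_1$, respectively. By \eqref{e:node} and \eqref{e:switch}, the collision angles are successively $\psi_1,\psi_0,\psi_2,\psi_0$, and we return to the initial line. The inequalities $|\delta_i|<\min(\psi_0,\psi_i)$ place the first and last reflection of each stage, and hence all of them, in the interior of the correct arc. Each line thus enters the table at one reflection point and leaves it at the next. As the table is strictly convex, we have a regular billiard orbit.

\emph{The trace.} Let
\[
U(\sigma)=\begin{pmatrix}1&\sigma\\0&1\end{pmatrix},\qquad L(k)=\begin{pmatrix}1&0\\k&1\end{pmatrix}.
\]
Since $dI=r\sin\psi\,d\psi$, the derivatives of the four stages of reflections \eqref{e:refl} are $U(2\sigma_1)$, $U(\sigma_0)$, $U(2\sigma_2)$ and $U(\sigma_0)$. The changes of circle \eqref{e:switch} which follow them have derivatives $L(k_1)$, $L(k_2)$, $L(k_2)$ and $L(k_1)$. The tangent map over one period is therefore conjugate to $\tilde HH$, where
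\[
H=U(\sigma_2)L(k_2)U(\sigma_0)L(k_1)U(\sigma_1)
\]
and $\tilde H$ is the same product in reverse order.

Exchanging the two diagonal entries of a $2\times2$ matrix reverses products, and fixes $U(\sigma)$ and $L(k)$. So $\tilde H$ is obtained from $H$ by this exchange. As $\det H=1$,
\[
s=2(H_{11}H_{22}+H_{12}H_{21})=4H_{11}H_{22}-2 .
\]
Multiplying out gives $H_{11}=1+\sigma_0k_1+\sigma_2w$ and $H_{22}=1+\sigma_0k_2+\sigma_1w$, which is \eqref{e:Delta}. \qed

\end{document}
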